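# A SHORT PROOF THAT BROWNIAN LIMITS OF PLURIHARMONIC FUNCTIONS ARE NONTANGENTIAL LIMITS

Claude

*Autonomous unpublished manuscript*

Tanner proved that if a pluriharmonic function on the unit ball of $\mathbb{C}^n$ converges along Brownian paths conditioned to exit at a given boundary point, then it converges nontangentially at that point. This note proves the theorem by applying optional stopping to the explicit Green function of the ball and averaging over circles. The argument is the same for every $n\ge 1$ and uses no capacities, no construction of measures and no Harnack inequality.

*AMS subject classifications.* Primary 60J45, 32A40; secondary 60J65.

*Key words and phrases.* Pluriharmonic function, nontangential limit, conditioned Brownian motion, Green function.

## 1. Introduction.

1.1. *Definitions and notation.* Write $B(z,\delta)$ for the open Euclidean ball in $\mathbb{C}^n$ with center $z$ and radius $\delta$, and put $\mathbb{B}=B(0,1)$. Under $\mathbb{P}^0$, the process $Z_t$ is a Brownian motion in $\mathbb{C}^n$ starting at the origin, with right-continuous filtration $(\mathcal{F}_t)$. Its exit time from $\mathbb{B}$ is $\tau$, and $T_S=\inf\{t\ge 0: Z_t\in S\}$ for an open set $S$.

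DEFINITION 1.1. For $\theta\in\partial\mathbb{B}$, let

$$h_\theta(x)=\frac{1-|x|^2}{|\theta-x|^{2n}}.$$

Brownian motion conditioned to exit at $\theta$ is Doob's $h_\theta$-path process [1, 5]. Under its law $\mathbb{P}^0_\theta$, the path is continuous and stays in $\mathbb{B}$ on $[0,\tau)$, and

$$\mathbb{P}^0_\theta(A,\ T<\tau)=\mathbb{E}^0[h_\theta(Z_T);\ A,\ T<\tau] \tag{1}$$

for every stopping time $T$ and every $A\in\mathcal{F}_T$.

For $0<r<1$, the Stolz domain at $\theta$ is

$$C_{\theta,r}=\{(1-\lambda)\theta+\lambda\zeta:\ 0<\lambda\le 1,\ |\zeta|\le r\}.$$

DEFINITION 1.2. Let $u$ be a function on $\mathbb{B}$ and $L$ a constant. Call $L$ the *Brownian limit* of $u$ at $\theta$ if $u(Z_t)\to L$ as $t\uparrow\tau$, $\mathbb{P}^0_\theta$-a.s. Call $L$ the *nontangential limit* of $u$ at $\theta$ if, for each $r$, $u(z)\to L$ as $z\to\theta$ within $C_{\theta,r}$. As in [9], $\mathcal{L}_u$ is the set of $\theta$ at which a Brownian limit exists, and $L_u$ is the set at which a nontangential limit exists.

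1.2. *History and results.* The study of boundary limits through conditioned paths goes back to Doob [5]; see also Brelot and Doob [2] and Brossard [3]. For a harmonic function $u$ in any dimension, almost every point of $L_u$ belongs to $\mathcal{L}_u$ (see [1, 6]). The converse holds in the plane, but Burkholder and Gundy [4] showed that it fails in half-spaces of real dimension three and higher. Tanner recovered the converse, at every boundary point, for pluriharmonic functions [9, Theorem 1.1].

THEOREM 1.1 (Tanner). *Let $n\ge1$ and let $u:\mathbb{B}\to\mathbb{R}$ be pluriharmonic. If $u$ has Brownian limit $L$ at $\theta\in\partial\mathbb{B}$, then $u$ has nontangential limit $L$ at $\theta$. In particular, $\mathcal{L}_u\subset L_u$.*

Combined with the almost everywhere inclusion quoted above, this also gives Tanner's corollary.

COROLLARY 1.1. *For pluriharmonic $u$, the sets $\mathcal{L}_u$ and $L_u$ differ by a set of surface measure zero.*

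The contribution of this note is a simpler proof of Theorem 1.1. Its only probabilistic tools are (1) and optional stopping for a bounded harmonic function of Brownian motion.

## 2. From Brownian limits to nontangential limits.

2.1. *Motivation and layout.* Tanner's proof is the only earlier one I know, and two of its ideas are kept here. First, if $|u(z)|>\varepsilon$, then the set $\{|u|>\varepsilon\}$ meets every small circle centered at $z$ that lies in a complex line. Second, the theorem follows from a uniform lower bound on the probability of hitting such a set.

The difficulty is in that bound. Tanner parametrizes the circles, patches together a choice of one point on each, and so builds a measure on the set. He proves a growth estimate of order $2n-1$ for the measure and shows that its potential is bounded and continuous. The resulting local estimate is then joined to a separate estimate for hitting balls, using Harnack's inequality and the strong Markov property.

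Here each circle is treated on its own. Stopping the Green function with its pole at a point of the set gives an inequality, which can be weakened until it mentions the circle but not the point. Such inequalities can be averaged, however the points were chosen. Since the Green function is that of the whole ball, the average directly bounds the hitting probability from the origin.

Both devices have classical precedents. Estimating hitting probabilities with Green functions is standard [8]. Bounding a singular kernel on a whole circle and then integrating over circles is the idea behind Nevanlinna's estimate for the mean of $\log^+M(r,f)$ [7, Chapter 1]. For $n=1$, the hitting estimate below is a crude relative of Beurling's projection theorem [1, Theorem V.4.1].

Section 2.2 recalls the Green function and computes one volume. Section 2.3 proves the hitting estimate, and Section 2.4 deduces the theorem.

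2.2. *The Green function and circles.* For $y\in\mathbb{B}$ and $x\in\overline{\mathbb{B}}\setminus\{y\}$, set

$$g(x,y)=\int_{|x-y|}^{\rho(x,y)}\frac{ds}{s^{2n-1}},\qquad \rho(x,y)=\sqrt{|x-y|^2+(1-|x|^2)(1-|y|^2)}. \tag{2}$$

Up to a constant factor, this is the usual Green function of $\mathbb{B}$. Three of its properties are needed, and they can be read off from (2).

- The function $g(\cdot,y)$ extends harmonically to a neighborhood of $\overline{\mathbb{B}}\setminus\{y\}$. Indeed, a primitive of $s^{1-2n}$ defines a radial harmonic function on $\mathbb{R}^{2n}\setminus\{0\}$, while $\rho(x,0)=1$ and $\rho(x,y)=|y|\,\bigl|x-y/|y|^2\bigr|$ for $y\ne0$.
- $g(x,y)=0$ when $|x|=1$.
- $g(0,y)=\int_{|y|}^1s^{1-2n}\,ds\ge 1-|y|$ for $y\neq 0$.

Given a ball $B=B(z,\delta)$, let $m$ be Lebesgue measure on $B$, normalized to have mass one. The *circles of $B$* are the sets

$$\Gamma_w=\{z+e^{it}(w-z):t\in\mathbb{R}\}\subset B,\qquad w\in B.$$

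LEMMA 2.1. *For all $x\in\mathbb{C}^n$ and $s>0$,*

$$m\{w\in B:\operatorname{dist}(x,\Gamma_w)\le s\}\le 4\,n!\,(s/\delta)^{2n-1}.$$

PROOF. After a translation and a unitary map, we may assume that $z=0$ and $x=(a,0,\dots,0)$ with $a\ge0$. If $|x-e^{it}w|\le s$ for some $t$, then $\bigl||w_1|-a\bigr|\le s$ and $|w_j|\le s$ for $j\ge2$. Since $|w_1|<\delta$, the first coordinate is confined to a set of area at most $2\pi\delta\cdot 2s$. Each of the others is confined to a disc of area $\pi s^2$. Now divide $4\pi\delta s\,(\pi s^2)^{n-1}$ by the volume $\pi^n\delta^{2n}/n!$ of $B$. $\square$

2.3. *The probability estimate.*

PROPOSITION 2.1. *Let $z\in C_{\theta,r}$, $\delta=(1-|z|)/2$ and $B=B(z,\delta)$. If an open set $S\subset B$ meets every circle of $B$, then*

$$\mathbb{P}^0_\theta(T_S<\tau)\ \ge\ c_{n,r}:=\frac{1}{28\,n!}\Bigl(\frac{1-r}{5}\Bigr)^{2n}.$$

PROOF. Write $T=T_S$. We may assume $0\notin S$, since otherwise $T=0$. For $x,y\in\overline B$ we have

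$$\delta\le 1-|x|\le3\delta,\qquad \rho(x,y)\le\sqrt{(2\delta)^2+(6\delta)^2}<7\delta. \tag{3}$$

Fix $w\in B$ and take any $y\in S\cap\Gamma_w$. Up to time $T\wedge\tau$, the path stays in the compact set $\overline{\mathbb{B}}\setminus S$, near which $g(\cdot,y)$ is harmonic. Thus $g(Z_{t\wedge T\wedge\tau},y)$ is a bounded $\mathbb{P}^0$-martingale. As $g(\cdot,y)$ vanishes on $\partial\mathbb{B}$, optional stopping gives

$$\delta\le 1-|y|\le g(0,y)=\mathbb{E}^0[g(Z_T,y);\ T<\tau].$$

On $\{T<\tau\}$ we have $Z_T\in\overline B$ and $|Z_T-y|\ge\operatorname{dist}(Z_T,\Gamma_w)$. Therefore, by (2) and (3),

$$\delta\le\mathbb{E}^0\Bigl[\int_0^{7\delta}\mathbf{1}\{\operatorname{dist}(Z_T,\Gamma_w)\le s\}\,\frac{ds}{s^{2n-1}};\ T<\tau\Bigr].$$

This holds for every $w\in B$, and $y$ no longer appears. Integrate with respect to $m(dw)$. Tonelli's theorem and Lemma 2.1 give $\delta\le 7\delta\cdot4\,n!\,\delta^{1-2n}\,\mathbb{P}^0(T<\tau)$, that is,

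$$\mathbb{P}^0(T<\tau)\ge\frac{\delta^{2n-1}}{28\,n!}. \tag{4}$$

To pass to $\mathbb{P}^0_\theta$, write $z=(1-\lambda)\theta+\lambda\zeta$ with $0<\lambda\le1$ and $|\zeta|\le r$. Then $|\theta-z|\le2\lambda$ and $2\delta=1-|z|\ge\lambda(1-r)$. So every $x\in\overline B$ satisfies $|\theta-x|\le5\delta/(1-r)$, and by (3),

$$h_\theta(x)\ge\Bigl(\frac{1-r}{5}\Bigr)^{2n}\delta^{1-2n}.$$

Insert this in (1) and apply (4). $\square$

2.4. *The convergence theorem.*

PROOF OF THEOREM 1.1. Suppose that $L$ is the Brownian limit of $u$ at $\theta$ but not its nontangential limit. Then there are $\varepsilon>0$, $r\in(0,1)$ and points $z_k\to\theta$ in $C_{\theta,r}$ with $|u(z_k)-L|>\varepsilon$. Consider the open sets

$$B_k=B\bigl(z_k,(1-|z_k|)/2\bigr),\qquad S_k=\{x\in B_k:|u(x)-L|>\varepsilon\}.$$

Because $u$ is harmonic on complex lines, its mean over any circle of $B_k$ is $u(z_k)$. Hence $S_k$ meets each of these circles, and Proposition 2.1 yields

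$$\mathbb{P}^0_\theta(T_{S_k}<\tau\text{ for infinitely many }k)\ \ge\ \limsup_{k\to\infty}\mathbb{P}^0_\theta(T_{S_k}<\tau)\ \ge\ c_{n,r}>0.$$

On this event there are, for infinitely many $k$, times $t_k<\tau$ with $Z_{t_k}\in S_k$. Along these $k$ we have $|Z_{t_k}|\to1$. This forces $t_k\to\tau$, since the path up to any time before $\tau$ is a compact subset of $\mathbb{B}$. But $|u(Z_{t_k})-L|>\varepsilon$, so with positive probability $u(Z_t)$ does not tend to $L$. This is a contradiction. $\square$

REMARK. The same proof applies to any continuous plurisubharmonic $v:\mathbb{B}\to\mathbb{R}$, because $v(z_k)>a$ implies that $\{v>a\}$ meets every circle of $B_k$. It shows that if $L\in[-\infty,\infty)$ and $\limsup_{t\uparrow\tau}v(Z_t)\le L$ holds $\mathbb{P}^0_\theta$-a.s., then $\limsup v(z)\le L$ as $z\to\theta$ in each $C_{\theta,r}$. Taking $v=\pm u$ extends Theorem 1.1 to infinite limits.
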